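\documentclass{amsart}
\usepackage{amssymb,amsmath,cite}

\newcommand{\wa}{\mathbf a}\newcommand{\wb}{\mathbf b}\newcommand{\wc}{\mathbf c}
\newcommand{\wq}{\mathbf q}\newcommand{\ws}{\mathbf s}\newcommand{\wu}{\mathbf u}
\newcommand{\wv}{\mathbf v}\newcommand{\ww}{\mathbf w}
\newcommand{\vA}{\mathbf A}\newcommand{\vJ}{\mathbf J}\newcommand{\vK}{\mathbf K}
\newcommand{\vL}{\mathbf L}\newcommand{\vM}{\mathbf M}\newcommand{\vN}{\mathbf N}
\newcommand{\vO}{\mathbf O}\newcommand{\vP}{\mathbf P}\newcommand{\vR}{\mathbf R}
\newcommand{\vU}{\mathbf U}\newcommand{\vV}{\mathbf V}\newcommand{\vX}{\mathbf X}
\newcommand{\Acom}{\mathbf A_{\mathsf{com}}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

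\begin{document}

\title[Cross varieties: a short proof]{Cross varieties of aperiodic monoids\\ with commuting idempotents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev proved that a variety of aperiodic monoids with commuting idempotents is Cross exactly when it contains none of nine explicit varieties. We give a short proof of this theorem that requires no description of any subvariety lattice.
\end{abstract}

\keywords{Monoid, aperiodic monoid, commuting idempotents, variety, Cross variety}
\subjclass[2010]{20M07}

\maketitle

\section{Introduction}

Three finiteness conditions make a variety of algebras \textit{Cross}: it is \textit{finitely based} (defined by finitely many identities), \textit{finitely generated} (generated by one finite algebra) and \textit{small} (its subvarieties are finite in number). Every finite group generates a Cross variety~\cite{OP}, but a finite monoid need not. Minimal non-Cross varieties are called \textit{almost Cross}, and the usual way to describe the Cross varieties in a class is to list these obstacles.

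We deal with the class $\Acom$ of monoids whose subgroups are trivial and whose idempotents commute. Its almost Cross subvarieties were discovered gradually: $\vM$ and $\vN$ by Jackson~\cite{Jackson}, $\vL$ by Lee~\cite{Lee13}, $\vK$ and its dual by Gusev and Vernikov~\cite{GV}, and $\vJ$ and its dual by Gusev~\cite{G20}. Lee~\cite{Lee14} showed that only the first three occur under the identity $x^2yx\approx xyx^2$. Finally, Gusev~\cite{G25} added $\vP$ and its dual and proved that the list of nine is complete. His theorem has since been extended to $J$-trivial monoids~\cite{GLZ} and to all aperiodic monoids~\cite{G26}.

The proof in~\cite{G25} combines a long case analysis for a variety $\vO$ with descriptions of identities and subvariety lattices from~\cite{G20,G21,GV,Lee13,Lee14}. The article~\cite{G26} also relies on that case analysis and on the subvariety lattice of $\vK$ found in the memoir~\cite{GV}. Here we use none of these descriptions. Instead of classifying subvarieties, we bound the number of letters in the identities that define them. For $\vO$ and a second variety $\vR$, one argument about a shortest identity does this. For $\vK$, we reduce to identities in which a single letter moves, and count the other letters.

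The proof that a variety excluding the nine is Cross quotes only Jackson's criterion for isoterms (Lemma~\ref{L:isoterm}). For the rest of the theorem we quote that $\vJ$, $\vK$, $\vL$ are not Cross and that $\vM$, $\vN$ are almost Cross (Proposition~\ref{P:known}).

Several ingredients have earlier sources. The names of the nine varieties and the division into cases follow~\cite{G25}. Sorting a word by adjacent transpositions is a standard method, see~\cite{SapirFB}. Versions of Lemma~\ref{L:elementary} appear in~\cite{Lee13} for $\vO$ and in~\cite{G21} for $\vR$. The closest predecessor of Proposition~\ref{P:OR} is~\cite[Proposition~2.8 and Corollary~2.9]{GLZ}, where neighbouring blocks are merged under the identity $xyx\approx xyx^2$. Lemmas~\ref{L:L}, \ref{L:P} and~\ref{L:J} are variants, proved here directly, of exclusion lemmas in~\cite{Lee14}, \cite{G25} and~\cite{G21}, respectively. The rewriting rules for $\vJ$ come from~\cite{G20}. The notion of depth and the words used in Section~\ref{S:K} come from~\cite{GV}, and the identities $\varepsilon_k$ occur in~\cite{GLiZ}.

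There are seven sections. Section~\ref{S:prelim} collects preliminaries, and Section~\ref{S:OR} gives a condition under which a subvariety of $\vO$ or $\vR$ is Cross. Sections~\ref{S:LP}--\ref{S:K} treat the varieties $\vL$, $\vP$, $\vJ$ and $\vK$. The theorem is stated and proved in Section~\ref{S:main}.

\section{Preliminaries}
\label{S:prelim}

\subsection{Subvarieties of $\Acom$}

We write $\var\Sigma$ for the monoid variety defined by $\Sigma$, and put $\vV\{\Sigma\}=\vV\cap\var\Sigma$. The dual of $\vV$ is $\overleftarrow{\vV}$. Every subvariety of $\Acom$ lies in
\[
\vA_n=\var\{x^n\approx x^{n+1},\ x^ny^n\approx y^nx^n\}
\]
for some $n\ge2$, as its free monoids of ranks one and two show. In such a variety, $x^\omega$ stands for the idempotent $x^n$. From now on, $\vV$ and $\vX$ always denote subvarieties of $\Acom$. We shall use the identities
\begin{align*}
\eta:&\quad x^\omega yzx^\omega\approx x^\omega yx^\omega zx^\omega,\\
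\kappa_k:&\quad \Bigl(\prod_{i=1}^k xt_i\Bigr)\,x\,\Bigl(\prod_{i=1}^k s_ix\Bigr)\approx\Bigl(\prod_{i=1}^k xt_i\Bigr)\,x^2\,\Bigl(\prod_{i=1}^k s_ix\Bigr),\\
\delta_k:&\quad xy\prod_{i=1}^k(t_ix^\omega s_iy^\omega)\approx yx\prod_{i=1}^k(t_ix^\omega s_iy^\omega),
\end{align*}
where $k\ge1$. Note that $\kappa_k$ implies $\kappa_{k+1}$, and $\delta_k$ implies $\delta_{k+1}$.

\subsection{Words, identities, Rees quotients}

The empty word is $1$, and $\con(\ww)$ is the set of letters of a word $\ww$. A letter of $\ww$ is \textit{simple} if it occurs once and \textit{multiple} otherwise. Deleting the letter $x$ from $\ww$ gives $\ww_x$, and deleting all letters except $x,y,\dots$ gives $\ww(x,y,\dots)$. Deleting a letter from both sides of an identity gives a consequence of it.

A word $\ww$ is an \textit{isoterm} for $\vV$ if $\vV$ satisfies no non-trivial identity $\ww\approx\ww'$. For a set $W$ of words, $S(W)$ is the Rees quotient of the free monoid by the ideal of words that are not factors of members of $W$.

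\begin{lemma}[{\cite[Lemma~3.3]{Jackson}}]
\label{L:isoterm}
The monoid $S(W)$ belongs to a variety if and only if each word in $W$ is an isoterm for that variety.\qed
\end{lemma}

Suppose that $\wu$ and $\wv$ are two arrangements of the same items. Call a pair of items \textit{inverted} if its order in $\wu$ differs from its order in $\wv$. One can \textit{sort} $\wu$ into $\wv$ by repeatedly transposing an adjacent inverted pair.

\subsection{Decompositions of words}

The simple letters of a word cut it into possibly empty \textit{blocks}. Parts~(ii) and~(iii) of the next lemma correspond to the lemmas on the varieties $\mathbf Q$ and $\mathbf F$ in~\cite{Lee14,G25}.

\begin{lemma}
\label{L:blocks}
Let $\wu\approx\wv$ be an identity of a non-commutative variety $\vX$.
\begin{itemize}
\item[\textup{(i)}] The two sides have the same multiple letters, and the same simple letters $t_1,\dots,t_m$ in the same order. Thus the identity has the form
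\begin{equation}
\label{dec}
\wu_0t_1\wu_1\cdots t_m\wu_m\approx\wv_0t_1\wv_1\cdots t_m\wv_m,
\end{equation}
where $\wu_i$ and $\wv_i$ are the blocks.
\item[\textup{(ii)}] If $\vX$ violates $\eta$, then $\con(\wu_i)=\con(\wv_i)$ for all $i$.
\item[\textup{(iii)}] If $\vX$ violates $xyx^\omega\approx x^\omega yx^\omega$, then the first occurrences of a multiple letter in $\wu$ and $\wv$ lie in corresponding blocks, and so do its second occurrences.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise deletion of letters gives $xy\approx yx$, or $x^a\approx x^b$ with $a\le1$ and $a<b$. The latter implies $x\approx x^\omega$, so $\vX$ is commutative in both cases.

(ii) Suppose that $x$ occurs in just one of $\wu_i$, $\wv_i$. Multiply the identity by new letters $t_0$ on the left and $t_{m+1}$ on the right, and retain only $x$, $t_i$, $t_{i+1}$. Substituting $x^\omega$ for $x$ and multiplying by $x^\omega$ on both sides gives $\eta$.

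(iii) Otherwise, retaining $x$ and a suitable simple letter $t$ gives $x^atx^b\approx x^{a'}tx^{b'}$ with $a\le1$ and $a<a'$. Multiply by $x^{1-a}$ on the left and by $x^\omega$ on the right. We get $xtx^\omega\approx x^ctx^\omega$ with $c\ge2$, and iteration gives $xtx^\omega\approx x^\omega tx^\omega$.
\end{proof}

We may \textit{insert} any word at the beginning, or at the end, of both $\wu_i$ and $\wv_i$ in~\eqref{dec}. The result follows from~\eqref{dec} by a substitution for a neighbouring simple letter or by a multiplication.

\subsection{The varieties $\vO$, $\vU$ and $\vR$}

Put
\begin{align*}
\vO&=\var\{xtyzxy\approx xtyzyx,\ xtxyzy\approx xtyxzy\},\\
\vU&=\var\{xyx\approx xyx^2,\ x^2y^2\approx y^2x^2\},\\
\vR&=\var\{xzxyxty\approx xzyxty,\ x^2y^2\approx y^2x^2\}.
\end{align*}
Deleting $y$ and $t$ from the first identity of $\vR$ shows that $\vR\subseteq\vU\subseteq\vA_2$. We use these varieties through the following rules.
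\begin{itemize}
\item[(O)] In $\vO$, a non-first occurrence of a letter commutes with an adjacent occurrence of any multiple letter.
\item[(U)] In $\vU$, a non-first occurrence of a letter may be replaced by its square, so adjacent non-first occurrences commute. If $\wc$ is a product of squares of letters and $\con(\ww)\subseteq\con(\wc)$, then $\ww\wc\approx\wc$.
\item[(R)] In $\vR$, the letter $x$ may be inserted or deleted at any place that has some $x$ to its left, and some $x$ to its right within the same block.
\end{itemize}
The first two rules are immediate. For the third, let $y$ be multiple. After an occurrence of $x$, the factors $yx$ and $xyx$ are interchangeable: use the first identity of $\vR$ if this $y$ is a first occurrence, and~(U) otherwise. So a copy of $x$ can be carried leftwards through a block one letter at a time.

Note that $\vO\cap\vU\subseteq\vR$ and that $\vU$ satisfies $\kappa_1$. In $\vU$, the identity of Lemma~\ref{L:blocks}(iii) becomes $xyx\approx x^2yx$. It allows every occurrence of a multiple letter to be squared, whence
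\begin{equation}
\label{Q}
\vU\{xyx\approx x^2yx\}\subseteq\vO\cap\vR.
\end{equation}

\subsection{Locally finite varieties}

\begin{observation}
\label{O:sub}
Every subvariety of a finitely based, locally finite, small variety is Cross. In particular, every subvariety of a Cross variety is Cross.
\end{observation}

\begin{proof}
By smallness, a subvariety is defined by finitely many additional identities. Its free monoids of ranks $1,2,\dots$ are finite and generate an ascending chain of varieties. This chain stabilizes, so one of them generates the subvariety. For the last claim, recall that finitely generated varieties are locally finite.
\end{proof}

\begin{lemma}
\label{L:criterion}
Let $\vV$ be a finitely based variety contained in $\vO$ or $\vU$. Suppose that, for some $N$, each non-commutative subvariety is defined within $\vV$ by identities in at most $N$ letters. Then all subvarieties of $\vV$ are Cross.
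\end{lemma}

\begin{proof}
Cut a word in $r$ letters at its first occurrences. The pieces consist of non-first occurrences, which commute, so each piece equals in $\vV$ a product of at most $r$ bounded powers. Hence $\vV$ is locally finite. A commutative subvariety is defined by $xy\approx yx$ and identities in one letter. Up to equivalence in $\vV$, there are only finitely many identities in a bounded number of letters. So $\vV$ is small, and Observation~\ref{O:sub} applies.
\end{proof}

\section{The varieties $\vO$ and $\vR$}
\label{S:OR}

Call an identity~\eqref{dec} \textit{elementary} if it has one of two types.
\begin{itemize}
\item[(I)] The only multiple letter is $x$.
\item[(II)] The multiple letters are $x$ and $y$, both occur in $\wu_0$, the word $\wv_0$ is a rearrangement of $\wu_0$, and $\wu_i=\wv_i\in x^*y^*$ for $i\ge1$.
\end{itemize}

\begin{lemma}
\label{L:elementary}
Let $\vX$ be non-commutative. If $\vX\subseteq\vO$, then $\vX$ is defined within $\vO$ by elementary identities. If $\vX\subseteq\vR$ and $\vX\nsubseteq\vO$, then $\vX$ is defined within $\vR$ by elementary identities.
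\end{lemma}

\begin{proof}
Let $\wu\approx\wv$ hold in $\vX$ and have the form~\eqref{dec}. We transform $\wu$ into $\wv$ using the identities of $\vO$ or $\vR$ and elementary identities of $\vX$. The current word is always denoted by $\wu$, so $\wu\approx\wv$ holds in $\vX$ throughout.

\smallskip
\textit{Step} 1: \textit{making corresponding blocks rearrangements of each other}.
For a multiple letter $x$, the identity
\[
\sigma_x:\quad\wu(x,t_1,\dots,t_m)\approx\wv(x,t_1,\dots,t_m)
\]
is of type~(I). Suppose that the occurrences of $x$ within each block of $\wu$ are consecutive. Then $\sigma_x$ applies to $\wu$. It gives each block the same number of $x$'s as in $\wv$ and leaves the other letters in place.

If $\vX\subseteq\vO$, use~(O) to write every block of both words as a product of powers of distinct letters, and apply each $\sigma_x$ in turn. These powers are our items.

If $\vX\nsubseteq\vO$, use~(R) to retain in every block of both words at most one non-first occurrence of each letter. Now $\sigma_x$ applies, unless the first two occurrences of $x$ share a block. In that case they share the corresponding block of $\wv$, by~\eqref{Q} and Lemma~\ref{L:blocks}(iii). We then double the second occurrence, apply $\sigma_x$ to the non-first occurrences alone, and undo the doubling. Here our items are the individual occurrences.

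\smallskip
\textit{Step} 2: \textit{sorting the blocks}.
Consider an adjacent inverted pair of items in $\wu_i$, with letters $x$ and $y$. Put $\wa=(\wu_0\cdots\wu_i)(x,y)$ and $\wb=(\wv_0\cdots\wv_i)(x,y)$. For $j>i$, let $\wc_j\in x^*y^*$ be the rearrangement of $\wu_j(x,y)$, and put $\wq=\prod_{j>i}t_j\wc_j$. Since non-first occurrences commute, $\vX$ satisfies the type~(II) identity
\begin{equation}
\label{swap}
\wa\wq\approx\wb\wq.
\end{equation}
For each $j>i$, we can temporarily make $\wu_j$ begin with $\wc_j$, by moving letters with~(O) or copying them with~(R). Hence any identity $\wa'\wq\approx\wb'\wq$ with $\wa',\wb'\in\{x,y\}^*$ lets us replace a factor $\wa'$ of $\wu_i$ by $\wb'$.

Let $\vX\subseteq\vO$. If $x$ or $y$ occurs in an earlier block, the two items commute by~(O). Otherwise~\eqref{swap} transposes them.

Let $\vX\nsubseteq\vO$. By~(R), any occurrence of $x$ or $y$ later in $\wu_i$ may be copied to the place just after the pair. If both letters have non-first occurrences in $\wu_i$, then the pair followed by these copies equals $x^2y^2$ in either order, by~(U). If neither does, then $\{\wa,\wb\}=\{xy,yx\}$ and~\eqref{swap} transposes the pair.

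It remains to consider the case when, say, only $x$ has a non-first occurrence in $\wu_i$. Then $y$ occurs once in $\wa$. By~(R), we may replace each of $\wa$, $\wb$ in~\eqref{swap} by $x^2y$, $xyx$ or $yx^2$, according as $y$ stands after, among or before the $x$'s. The identity $x^2y\wq\approx yx^2\wq$, multiplied by $x$ on the left, gives $x^2y\wq\approx xyx\wq$, and so identifies all three words. Since the pair is inverted, we therefore have the following.
\begin{itemize}
\item If the $x$ of the pair is non-first, then~\eqref{swap} implies $x^2y\wq\approx xyx\wq$. With~(R), this transposes the pair through $xy$, $x^2y$, $xyx$, $yx$.
\item If the $x$ of the pair is first, then~\eqref{swap} implies $xyx\wq\approx yx^2\wq$. This transposes the pair once the later $x$ has been copied next to it.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}
\label{P:OR}
Let $\vV$ be contained in $\vO$ or $\vR$. If $\vV$ satisfies some $\kappa_k$, and also $\eta$ or some $\delta_\ell$, then $\vV$ is Cross.
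\end{proposition}

\begin{proof}
We may take $k=\ell$. We may also enlarge $\vV$ to the variety defined by the finitely many identities assumed, including those of $\vA_n$. Let $\vX$ be a non-commutative subvariety. By Lemmas~\ref{L:criterion} and~\ref{L:elementary}, it suffices to bound $m$ in the elementary identities~\eqref{dec} needed to define $\vX$.

Call an occurrence of a letter \textit{inner} if at least $k$ occurrences of this letter lie on each side of it. By $\kappa_k$, an inner occurrence of $x$ is interchangeable with $x^\omega$. Each letter has at most $2k$ non-inner occurrences in a word.

\smallskip
\textit{Case} 1: $\vX$ \textit{satisfies} $\eta$. Add $\eta$ to the defining identities of $\vX$. With $\kappa_k$, it deletes all inner occurrences of a letter except the first and the last. So we may assume that each side of~\eqref{dec} contains at most $2k+2$ occurrences of each of $x$ and $y$. If $\wu_i=\wv_i=1$ and $i\ge1$, then deleting $t_i$ gives an equivalent identity. Thus we may take $m\le8k+8$.

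\smallskip
\textit{Case} 2: $\vX$ \textit{violates} $\eta$. Then $\vV$ satisfies $\delta_k$. Take an elementary identity of $\vX$ with $m$ least among the elementary identities equivalent to it in $\vV$. Call an index $i\ge1$ \textit{plain} if all occurrences in $\wu_i$ and $\wv_i$ are inner. At most $8k$ indices are not plain. For plain $i$, Lemma~\ref{L:blocks}(ii) lets us assume that $\wu_i$ and $\wv_i$ are the same word
\[
\wc_i\in\{1,\ x^\omega,\ y^\omega,\ x^\omega y^\omega\}.
\]

Suppose that $i$ and $i+1$ are plain and one of $\con(\wc_i)$, $\con(\wc_{i+1})$ contains the other. Deleting $t_{i+1}$ merges the two blocks into the larger of $\wc_i$, $\wc_{i+1}$. The original identity is recovered by inserting $\wc_it_{i+1}$ at the beginning of the merged block, or $t_{i+1}\wc_{i+1}$ at its end. This contradicts the choice of $m$.

Hence consecutive plain blocks alternate between $x^\omega$ and $y^\omega$. If $2k+1$ consecutive indices are plain, then the identity is of type~(II), and $\delta_k$ rearranges $\wu_0$ into $\wv_0$. Such an identity holds in $\vV$ and may be omitted. Otherwise $m\le8k+2k(8k+1)$.
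\end{proof}

\section{The varieties $\vL$ and $\vP$}
\label{S:LP}

Put
\begin{align*}
\vL&=\vO\{x^2\approx x^3,\ x^2y\approx yx^2,\ xyzxty\approx yxzxty\},\\
\vP&=\vU\{xyzxy\approx yxzxy,\ x^2yty\approx xyxty\approx yx^2ty\}.
\end{align*}
In $\vP$, a square commutes with any occurrence of a multiple letter, so $\vP\subseteq\vO\cap\vR$.

\begin{lemma}
\label{L:L}
If $\vV\subseteq\vO$ and $\vL\nsubseteq\vV$, then $\vV$ satisfies some $\kappa_k$.
\end{lemma}

\begin{proof}
This is clear if $\vV$ is commutative. Otherwise, by Lemma~\ref{L:elementary}, some elementary identity of $\vV$ fails in $\vL$. Adjacent occurrences of multiple letters commute in $\vL$, so this identity is of type~(I), say
\[
x^{e_0}t_1x^{e_1}\cdots t_mx^{e_m}\approx x^{f_0}t_1x^{f_1}\cdots t_mx^{f_m}.
\]
A side with the factor $x^2$ equals $x^2t_1\cdots t_m$ in $\vL$, so at most one side has this factor. Interchanging the sides if necessary, we may assume that all $e_i\le1$ and some $f_j>e_j$. Insert $x$ into every block with $e_i=0$. We obtain an identity $\sigma$ of type~(I) whose left side is $\ww_m=xt_1x\cdots t_mx$ and whose right side has the factor $x^2$.

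We claim that, for each $r\ge1$, some $\ww_\ell$ equals in $\vV$ a word with the factor $x^{2^r}$. Given $\ell$ for $r$, join $m+1$ copies of $\ww_\ell$, with disjoint sets of simple letters, by new simple letters. This gives a word of the form $\ww_{\ell'}$. Rewriting the copies produces $m+1$ disjoint factors $x^{2^r}$. Then $\sigma$, with $x^{2^r}$ substituted for $x$, produces $x^{2^{r+1}}$. The claim follows by induction.

Thus $\vV$ satisfies an identity $\ww_\ell\approx\ww$ of type~(I) in which some block of $\ww$ contains $x^\omega$. Inserting $x$ into this block does not change $\ww$ in $\vV$, but doubles one $x$ in $\ww_\ell$. Hence $\kappa_\ell$ holds in $\vV$.
\end{proof}

\begin{lemma}
\label{L:P}
If $\vV$ is contained in $\vO$ or $\vR$ and $\vP\nsubseteq\vV$, then $\vV$ satisfies $\eta$ or some $\delta_k$.
\end{lemma}

\begin{proof}
Suppose that $\vV$ violates all these identities. Then $\vV$ is non-commutative. It also violates $xyx^\omega\approx x^\omega yx^\omega$, which implies $\delta_1$ because idempotents commute. By Lemma~\ref{L:elementary}, it suffices to show that each elementary identity of $\vV$ holds in $\vP$.

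For type~(I), Lemma~\ref{L:blocks} shows that $x$ occurs in the same blocks on both sides. Moreover, the first of these blocks contains $x$ exactly once on both sides or on neither. Such an identity holds in $\vU$.

Consider type~(II). If some letter occurs twice in $\wu_0$, then in $\vP$ its occurrences in $\wu_0$, and in $\wv_0$, can be gathered into a square. This square commutes with the other letter, so the identity holds in $\vP$. We may therefore assume that $\wu_0=xy$ and $\wv_0=yx$. If a later block contains both letters, the identity follows from $xyzxy\approx yxzxy$. Otherwise, by inserting $x^\omega$ or $y^\omega$, we turn every later block into one of these two words. Further insertions then give $\delta_m$, a contradiction.
\end{proof}

The next argument is that of~\cite[Section~3]{G25}.

\begin{lemma}
\label{L:Pinf}
The variety $\vP$ is not small.
\end{lemma}

\begin{proof}
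Let $W$ be the set of words $xy\prod_{i=1}^k(t_ix^{a_i}s_iy^{b_i})$ with all $a_i,b_i\ge1$. We show that no defining identity of $\vP\{\delta_{k+1}\}$ leads out of $W$. Then this variety violates $\delta_k$, so the chain $\vP\{\delta_1\}\subset\vP\{\delta_2\}\subset\cdots$ is strict.

In a word $\ww\in W$, the letters $x$ and $y$ are adjacent only once, at the beginning. So when an identity is applied to $\ww$, each of its multiple letters is replaced by a power of $x$ or of $y$. The identity $xyx\approx xyx^2$ can then only change some $a_i$ or $b_i$ to another positive number.

Any other defining identity changes $\ww$ only if its two multiple letters are replaced by non-empty powers of different letters. These powers are adjacent, so they must form the initial factor $xy$. This rules out all identities except $\delta_{k+1}$, since the others require a second adjacency or a square next to the other letter. Finally, $\delta_{k+1}$ requires $2k+2$ further alternating powers of $x$ and $y$, while $\ww$ has only $2k$.
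\end{proof}

\section{The variety $\vJ$}
\label{S:J}

Put $\vK=\vU\{x^2y\approx x^2yx\}$. Let $\vJ$ be the subvariety of $\vU$ defined by
\begin{gather}
xyzxy\approx yxzxy,\label{J1}\\
xyxztx\approx xyxzxtx,\label{J2}\\
xz_{1\pi}\cdots z_{r\pi}x\prod_{i=1}^rt_iz_i\approx x^2z_{1\pi}\cdots z_{r\pi}\prod_{i=1}^rt_iz_i,\label{J3}
\end{gather}
where $r\ge1$ and $\pi$ is any permutation of $\{1,\dots,r\}$.

\begin{lemma}
\label{L:J}
If $\vV\subseteq\vU$ and $\vJ\nsubseteq\vV$, then $\vV\subseteq\vK$ or $\vV\subseteq\vR$.
\end{lemma}

\begin{proof}
Suppose that $\vV$ lies in neither $\vK$ nor $\vR$; in particular, it is non-commutative. We show that each identity $\wu\approx\wv$ of $\vV$ holds in $\vJ$. By~\eqref{Q} and Lemma~\ref{L:blocks}, the first occurrences of a multiple letter $x$ lie in corresponding blocks, and so do the second ones. The same is true of the last ones. Indeed, otherwise deletion gives $x^atx^b\approx x^{a'}t$ with $b\ge1$, and hence $x^2tx\approx x^2t$.

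We first normalize both words in $\vJ$. By~\eqref{J2}, the letter $x$ may be inserted or deleted anywhere between two of its non-first occurrences. After an earlier $x$, the factor $xz$ may be replaced by $xzx$ whenever $z$ is multiple: use~\eqref{J3} with $r=1$ if this $z$ is a first occurrence, and~(U) otherwise. Hence, for each multiple $x$, we may append a \textit{terminal} $x$ to the last block containing $x$, and delete all $x$'s between the second and the terminal one. The terminal occurrences commute, so we put them in the same order in both words.

Call $x$ \textit{split} if its first two occurrences lie in different blocks. If a multiple letter $x$ is not split, then each letter between its first two occurrences has a terminal occurrence further to the right, which may be repeated at will. So~\eqref{J3} moves the second $x$ next to the first.

Apart from the terminal occurrences, corresponding blocks now consist of the same items. These are the first and second occurrences of split letters and the squares of non-split letters. We sort them. By~(U), two items commute unless one is the first occurrence of a split letter. So let the first occurrence of a split letter $y$ form an adjacent inverted pair with an item of the letter $x$. We may assume that the second $x$ lies in a block no later than the block $B$ of the second $y$. This is automatic unless both items are first occurrences of split letters, and then it is a matter of naming.

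If $x$ occurs in $B$ or later, we can insert $xy$ just before the terminal occurrences at the end of $B$, and transpose the pair by~\eqref{J1}.

Otherwise some simple letter $s$ lies after the last $x$ and before the second $y$. We show that this is impossible. The pair is inverted already in the original words $\wu$ and $\wv$, where a square stands for the first occurrence of its letter. If the item is the second occurrence of a split letter $x$, retain in $\wu\approx\wv$ only $x$, $y$, $s$ and a simple letter $t$ between the first two $x$'s. In the other cases, retain only $x$, $y$, $s$ and multiply by $xt$ on the left. Either way, $\vV$ satisfies
\[
xtx^ayx^bsy^c\approx xtyx^{b'}sy^{c'}\quad\text{with } a,c,c'\ge1.
\]
Substituting $xs$ for $s$ and using~(U) gives $xtxyxsy\approx xtyxsy$. Thus $\vV\subseteq\vR$, a contradiction.
\end{proof}

\section{The variety $\vK$}
\label{S:K}

In $\vK$, a letter may be inserted or deleted anywhere after its second occurrence. In particular, each word equals its \textit{reduction}, obtained by deleting all third and later occurrences. Put
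\[
\wb_0=x_0,\qquad\wb_k=x_k(x_{k-1}x_k)(x_{k-2}x_{k-1})\cdots(x_0x_1),\qquad\varepsilon_k:\ \wb_k\approx x_k\wb_k\quad(k\ge1).
\]

The simple letters of a word have \textit{depth} $0$. A letter has depth $d+1$ if it does not have a smaller depth and the first occurrence of some letter of depth $d$ lies between its first two occurrences. All remaining letters have infinite depth.

Let $x_d$ have finite depth $d$ in $\ww$. Successively choose letters $x_{d-1},\dots,x_0$ such that $x_{j-1}$ has depth $j-1$ and first occurs between the first two occurrences of $x_j$. For $j\ge2$, the second $x_j$ precedes the first $x_{j-2}$, since otherwise $x_j$ would have depth less than $j$. So the reduction of $\ww(x_0,\dots,x_d)$ is $\wb_d$. We call these letters a \textit{chain} for $x_d$.

\begin{lemma}
\label{L:Kproper}
Every proper subvariety of $\vK$ satisfies some $\varepsilon_k$.
\end{lemma}

\begin{proof}
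Let $\vV\subseteq\vK$ violate all $\varepsilon_k$; then $\vV$ is non-commutative. We show that each identity $\wu\approx\wv$ of $\vV$ holds in $\vK$. We may assume that both sides are reduced. Let $n_\wu(x,y)$ be the number of $x$'s before the first $y$ in $\wu$.

We claim that $n_\wu(x,y)=n_\wv(x,y)$ for all $x$ whenever $y$ has finite depth $d$ in $\wu$. Use induction on $d$, and let $Z$ be a chain for $y$ in $\wu$. By Lemma~\ref{L:blocks}(i) and the induction hypothesis, retaining only the letters of $Z$ turns both $\wu$ and $\wv$ into $\wb_d=y\wb'$. This settles the case $x\in Z$. For $x\notin Z$, retain $Z\cup\{x\}$ and substitute $yx^2$ for $y$. In $\vK$, the result is
\[
x^ayx^2\wb'\approx x^{a'}yx^2\wb',\quad\text{where } a=n_\wu(x,y),\ a'=n_\wv(x,y).
\]
If, say, $a<a'$, then multiplication by $x^{1-a}$ on the left gives $xyx\wb'\approx x^2yx\wb'$. This is $\varepsilon_{d+1}$, a contradiction. The claim is proved.

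Cut both words at the first occurrences of the letters that have finite depth in $\wu$. By the claim, these come in the same order, and corresponding pieces consist of the same first and second occurrences. A letter that first occurs within a piece has infinite depth in $\wu$, so its second occurrence lies in the same piece. Thus every letter of a piece has occurred twice by the end of the piece. In $\vK$ we may append to each piece the product of the squares of its letters, and by~(U) this product absorbs the piece. The two sides then coincide.
\end{proof}

\begin{lemma}
\label{L:deep}
In $\vK\{\varepsilon_k\}$, the first occurrence of a letter of depth at least $k$ may be doubled.
\end{lemma}

\begin{proof}
Let $\ws_k$ be this occurrence. For $j=k,\dots,1$, let $\ws_{j-1}$ be the shortest factor following $\ws_j$ by whose end every letter of $\ws_j$ has occurred twice in the word. If $\ws_{j-1}$ is non-empty, it ends with the second occurrence of a letter that first occurs in $\ws_j$. By induction, all first occurrences in $\ws_j$ belong to letters of depth at least $j$. So $\ws_j$ contains no simple letter for $j\ge1$, and the construction is possible.

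In $\vK$ we may insert a copy of $\ws_j$ after $\ws_{j-1}$ for each $j$. This turns $\ws_k\cdots\ws_0$ into the image of $\wb_k$ under $x_j\mapsto\ws_j$. Apply $\varepsilon_k$ and delete the copies.
\end{proof}

\begin{proposition}
\label{P:K}
All subvarieties of $\vK\{\varepsilon_k\}$ are Cross. Hence all proper subvarieties of $\vK$ are Cross.
\end{proposition}

\begin{proof}
The second claim follows from the first by Lemma~\ref{L:Kproper}. Let $\vX$ be a non-commutative subvariety of $\vV=\vK\{\varepsilon_k\}$. Call an identity $\wu\approx\wv$ of $\vX$ \textit{special} if both sides are reduced and $\wu_x=\wv_x$, where $x$ is the first letter of $\wu$.

\smallskip
\textit{Step} 1: $\vX$ \textit{is defined within} $\vV$ \textit{by special identities}.
Let $\wu\approx\wv$ be a reduced identity of $\vX$, and let $\wu$ begin with $x$. By induction on the number of letters, $\wu_x\approx\wv_x$ follows from special identities. If $\wu=x^e\wu_x$, put $\wu'=x^e\wv_x$. Otherwise let $y$ be the letter whose first occurrence is the last one before the second $x$, and let $\varphi$ substitute $yx$ for $y$. Then $\wu\approx x\varphi(\wu_x)$ holds in $\vK$, and we let $\wu'$ be the reduction of $x\varphi(\wv_x)$. In both cases $\wu\approx\wu'$ follows from $\wu_x\approx\wv_x$, and $\wu'\approx\wv$ is special.

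\smallskip
Now let $\wu\approx\wv$ be a special identity with the fewest letters among the special identities equivalent to it in $\vV$. Put $\ww=\wu_x=\wv_x$. A \textit{mark} is a place of $\ww$, other than its beginning, at which $x$ stands in $\wu$ or in $\wv$. There are at most three marks.

\smallskip
\textit{Step} 2: \textit{any two adjacent first occurrences in} $\ww$ \textit{are separated by a mark}.
Suppose that two first occurrences form a factor $yz$ of both $\wu$ and $\wv$. Write $\{y,z\}=\{c,d\}$ so that either $c$ is simple, or the second $c$ comes after the second $d$. Deleting $d$ gives a special identity with fewer letters. We obtain a contradiction by deducing $\wu\approx\wv$ from it.

Substituting $yz$ for $c$ restores the first $d$, and we are done if $d$ is simple. Otherwise the second $d$ lies in a gap of $\ww$ between two consecutive first occurrences, or after the last one. In $\wu$ and $\wv$, this gap consists of second occurrences, except possibly for the first $x$ of $\wv$. Therefore the second $d$ can be moved to the same end of the gap in both words. We restore it there by a substitution $g\mapsto gd$ or $g\mapsto dg$, where the first $g$ bounds the gap, or by multiplying by $d$ on the right. Any further $d$ created by these substitutions stands to the right of the restored one, or in the same stretch of non-first occurrences. So it can be deleted in $\vK$.

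\smallskip
\textit{Step} 3: \textit{counting the letters}.
By Step~2, consecutive first occurrences in $\ww$ are separated by a second occurrence or by a mark. So at most four letters occur exactly once in any prefix of $\ww$, and at most five in any prefix of $\wu$. Thus $\wu$ has at most five simple letters, and each first occurrence lies between the two occurrences of at most four other letters. By induction, at most $5^k$ letters have depth less than $k$ in $\wu$. The same holds for $\wv$.

Let $z\ne x$ have depth at least $k$ in both words. By Lemma~\ref{L:deep}, we may replace the first $z$ by $z^2$ and delete the old second $z$ on both sides. Suppose that $z$ is not the first letter of $\ww$, and that no mark separates it from the preceding first occurrence in $\ww$. Then $z^2$ can be moved next to that occurrence on both sides. The result is an equivalent special identity with the same letters, and it contradicts Step~2. So there are at most four such letters $z$.

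Altogether, $\wu\approx\wv$ has at most $2\cdot5^k+5$ letters, and Lemma~\ref{L:criterion} applies.
\end{proof}

\section{Main result}
\label{S:main}

Let $\vM$ be the variety generated by $S(xzxyty)$, and $\vN$ the variety generated by $S(xyzxty,xtyzxy)$. The varieties $\vL$, $\vM$, $\vN$ are self-dual subvarieties of $\Acom$. We need the following published facts.

\begin{proposition}
\label{P:known}
The variety $\vJ$ is not finitely based~\cite[Theorem~1.1]{G20}, $\vK$ is not small~\cite[Proposition~6.1]{GV}, and $\vL$ is not finitely generated~\cite[Theorem~2]{Lee13}. The varieties $\vM$ and $\vN$ are distinct and almost Cross~\cite[Proposition~5.1]{Jackson}.\qed
\end{proposition}

\begin{theorem}[Gusev~\cite{G25}]
A subvariety of $\Acom$ is Cross if and only if it contains none of
\[
\vJ,\quad\overleftarrow{\vJ},\quad\vK,\quad\overleftarrow{\vK},\quad\vL,\quad\vM,\quad\vN,\quad\vP,\quad\overleftarrow{\vP}.
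\]
These nine varieties are distinct and are exactly the almost Cross subvarieties of $\Acom$.
\end{theorem}

\begin{proof}
None of the nine is Cross, by Proposition~\ref{P:known} and Lemma~\ref{L:Pinf}. By Observation~\ref{O:sub}, a Cross variety contains none of them.

Conversely, let $\vV$ contain none of them. We first show that $\vV$ or $\overleftarrow{\vV}$ lies in $\vO$ or $\vU$. This is clear if $\vV$ is commutative, so assume that it is not.

Suppose that $xyx$ is an isoterm for $\vV$. Let $\wu\approx\wv$ hold in $\vV$, where $\wu$ is one of $xzxyty$, $xyzxty$, $xtyzxy$. Each multiple letter occurs twice in $\wv$ and encloses the same non-empty set of simple letters as in $\wu$. Hence $\wv$ can differ from $\wu$ only by a transposition in the unique block of length two (cf.~\cite[Fact~3.1]{SapirNFB}). Since $\vM,\vN\nsubseteq\vV$, Lemma~\ref{L:isoterm} shows that $\vV$ satisfies $xzxyty\approx xzyxty$ and one of
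\[
xtyzxy\approx xtyzyx,\qquad xyzxty\approx yxzxty.
\]
Thus $\vV$ or its dual lies in $\vO$.

Suppose that $xyx$ is not an isoterm. By Lemma~\ref{L:blocks}(i), up to duality $\vV$ satisfies $xyx\approx x^pyx^q$ with $q\ge2$. If $p+q=2$, then $\overleftarrow{\vV}$ satisfies $xyx\approx x^2y$, which implies both identities of $\vO$. If $p+q>2$, then $x^2\approx x^{p+q}$ gives $x^2\approx x^\omega$. Hence $xyx\approx x^pyx^{q+1}\approx xyx^2$ and $\vV\subseteq\vU$.

Our list is closed under duality, so we may assume that $\vV\subseteq\vO$ or $\vV\subseteq\vU$. By Lemma~\ref{L:J}, the variety $\vV$ then lies in $\vK$, $\vO$ or $\vR$. If $\vV\subseteq\vK$, it is Cross by Proposition~\ref{P:K}. Otherwise it satisfies some $\kappa_k$, by Lemma~\ref{L:L} or because $\vR$ satisfies $\kappa_1$. It satisfies $\eta$ or some $\delta_\ell$ by Lemma~\ref{L:P}. So it is Cross by Proposition~\ref{P:OR}. This proves the first assertion, and shows that every almost Cross subvariety of $\Acom$ is on the list.

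\smallskip
We next check that all proper subvarieties of the listed varieties are Cross. Propositions~\ref{P:K} and~\ref{P:known} cover $\vK$, $\vM$ and $\vN$. The variety $\vL$ satisfies $\eta$ and $\vP$ satisfies $\kappa_1$, so their proper subvarieties are Cross by Lemmas~\ref{L:L} and~\ref{L:P} and Proposition~\ref{P:OR}. The variety $\vJ$ satisfies $\kappa_1$, satisfies $\eta$ by~\eqref{J2}, and satisfies $\varepsilon_2$ by~\eqref{J3}. So its proper subvarieties are Cross by Lemma~\ref{L:J} and Propositions~\ref{P:OR} and~\ref{P:K}.

Finally, the nine varieties are distinct. The word $xyx$ is an isoterm for $\vM$ and $\vN$, and neither lies in $\vO$, so they differ from the other seven. By Propositions~\ref{P:OR} and~\ref{P:K} and inclusion~\eqref{Q}, each of the following failures is forced by the variety not being Cross.
\begin{itemize}
\item $\vL$ violates $\kappa_1$, which holds in $\vJ$, $\vK$, $\vP$ and their duals.
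\item $\vJ$, $\vK$ and $\vP$ violate $xyx\approx x^2yx$, which implies $\delta_1$ and holds in their duals.
\item $\vP$ violates $\eta$, which holds in $\vJ$ and $\vK$.
\item $\vK$ violates $\varepsilon_2$, which holds in $\vJ$.\qedhere
\end{itemize}
\end{proof}

\end{document}
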